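\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\st}{\; : \;}
\newcommand{\concat}{{}^\frown}
\newcommand{\fl}[2]{\lfloor #1 \rfloor_{#2}}

\title{Metastable convergence theorems by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avigad, Dean, and Rute, strengthening a result of Tao, have proved metastable versions of Egorov's theorem and the dominated convergence theorem, with explicit bounds that depend on neither the functions nor the probability space. Their bounds are constructed by recursion on a well-founded tree and verified by induction on that tree. We give a short proof of the same theorems that needs neither trees nor compactness. An ordinary recurrence produces a weighted list of candidates. The weights have infinite sum, while the candidates that fail at any one point of the space have total weight at most $2$. The resulting bound is explicit. When the given functional is continuous, we show that a bound can also be computed along the tree of unsecured sequences, with at most two recursive calls at each node below the root.
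\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Suppose a sequence $(a_n)$ is equal to $0$ up to some index and equal to $1$ from then on. This information does not tell us where the sequence settles down. But for any $F : \NN \to \NN$, it does tell us that the sequence is constant on one of the intervals $[0,F(0)]$ and $[F(0),F(F(0))]$. (Intervals of indices consist of natural numbers, and $[a,b]$ is empty if $b < a$.) In general, a \emph{functional}, that is, a map $M : \NN^\NN \to \NN$, is a \emph{bound on the $\varepsilon$-metastable convergence} of $(a_n)$ if each $F$ admits an $m \leq M(F)$ with $|a_n - a_{n'}| < \varepsilon$ for all $n, n' \in [m,F(m)]$. Bounds of this kind go back to Kreisel's no-counterexample interpretation \cite{kreisel}.

There are two ways to extend the notion to a sequence $(f_n)$ of measurable functions on a probability space $(X, \mathcal B, \mu)$. Fix $\varepsilon > 0$ and write
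\[
E[a,b] = \{ x \st |f_n(x) - f_{n'}(x)| \geq \varepsilon \text{ for some } n, n' \in [a,b] \}.
\]
In the terminology of Avigad, Dean, and Rute \cite{adr}, $M$ is a \emph{$\lambda$-uniform bound on the $\varepsilon$-metastable pointwise convergence} of $(f_n)$ if
\[
\forall F \quad \mu\Bigl(\bigcap_{m \leq M(F)} E[m,F(m)]\Bigr) < \lambda,
\]
and it is a \emph{bound on the $\lambda$-uniform $\varepsilon$-metastable convergence} of $(f_n)$ if
\[
\forall F \;\; \exists m \leq M(F) \quad \mu(E[m,F(m)]) < \lambda.
\]
The first condition lets the interval of stability vary from point to point, and the second does not. The metastable Egorov theorem of \cite{adr} converts a bound of the first kind into one of the second, at the cost of an arbitrarily small increase in $\lambda$. Integration then gives a metastable dominated convergence theorem. The conversion makes no reference to the space or to the functions.

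Earlier proofs follow two routes. Tao \cite[Theorem A.2]{tao} obtained the first version of the dominated convergence result by compactness, assuming a pointwise bound that is valid almost everywhere. Due\~nez and Iovino \cite{di} gave a model-theoretic treatment, and Kohlenbach, Neri, and Wei \cite{knw} have used compactness for positive bounded logic to cover exceptional sets of positive measure. Compactness by itself gives no formula for the bound. The other route is that of \cite{adr}, which does give a formula. There one replaces the functional by a continuous one, forms its tree of unsecured sequences, and defines a number at each node by a form of Spector's bar recursion \cite{spector}. Correctness is proved by an induction on the tree that carries two auxiliary hypotheses and runs an energy incrementation argument at each node. Neri and Pischke \cite{np} have explained the uniformity of these bounds by a logical metatheorem, and noted that finite additivity of $\mu$ suffices.

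In Section~\ref{counting:section} we prove the combinatorial theorem underlying \cite{adr} by a direct count. We define a sequence of candidates $n_0, n_1, \ldots$ by a one-line recurrence, give $n_j$ the weight $2^{-n_j}$, and take an average. The argument applies to arbitrary functionals and yields an explicit bound. It involves no well-founded recursion or induction, no modulus of continuity, and no limit of spaces, and the same candidates serve for every error tolerance. Once the proof is complete, we check that the bound can also be evaluated along the tree of unsecured sequences, so that this part of the result of \cite{adr} is recovered as well. Section~\ref{convergence:section} derives the convergence theorems.

No outside result is needed, but several ideas are borrowed. The comparison of $A_n$ with the set $B(F)$ below, with an error proportional to $2^{-m}$ for each $m$, comes from \cite[Proposition 2.1]{adr}. Our reduction to monotone functionals is a variant of \cite[Lemma 2.3]{adr}, after which the possibility of such a reduction is mentioned, and the short deductions in Section~\ref{convergence:section} follow that paper. The reasoning in Lemma~\ref{diverge:lemma}, in which approximations stabilize one coordinate at a time, is familiar from update procedures \cite{avigad}. Seeking an average on which every point has little effect is in the spirit of Pt\'ak's lemma \cite{ptak} and the repeated averages of Argyros, Mercourakis, and Tsarpalias \cite{amt}. What is new here, as far as we know, is the recurrence (\ref{rec:eq}) together with the estimate in Lemma~\ref{count:lemma}.

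\section{A counting argument}
\label{counting:section}

Given a sequence of sets $(A_n)$ and a functional $M$, write
\[
A[a,b] = \bigcup_{n \in [a,b]} A_n, \qquad B(F) = \bigcap_{m \leq M(F)} A[m,F(m)].
\]
The following is Theorem 2.2 of \cite{adr}.

\begin{theorem}
\label{main:thm}
Let $M$ be any functional and let $\lambda > \lambda' > 0$. There is a number $M'$, depending only on $M$ and $\lambda - \lambda'$, such that whenever $(A_n)$ is a sequence of measurable sets in a probability space and $\mu(B(F)) < \lambda'$ for all $F$, we have $\mu(A_n) < \lambda$ for some $n \leq M'$.
\end{theorem}

To see the idea, note that we only need a pair $(n,F)$ for which $A_n \setminus B(F)$ is small. Suppose we try a succession of pairs. A point $x \in A_n$ can spoil an attempt by lying outside $A[m,F(m)]$ for some $m \leq n$. But once $F(m)$ has been raised to $n$, that point can never again spoil an attempt by means of the same $m$. We will therefore run a clock, and bring $F(m)$ up to date every $2^{-m}$ units of time. Each point can then cost us at most $\sum_m 2^{-m} = 2$ units of time.

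Call $M$ \emph{monotone} if $M(F) \leq M(G)$ whenever $F \leq G$ pointwise, and \emph{continuous} if each value $M(F)$ is determined by a finite initial segment of $F$. We may assume that $M$ has one of these properties. If it has neither, replace it by the monotone functional
\[
M^*(F) = \min \{ M(G) \st G \geq F \}.
\]
This preserves the hypothesis of the theorem, since for a $G$ attaining the minimum we have $\bigcap_{m \leq M^*(F)} A[m,F(m)] \subseteq B(G)$.

Let $\fl{t}{m} = 2^{-m} \lfloor 2^m t \rfloor$ be the result of rounding $t$ down to a multiple of $2^{-m}$. We build a nondecreasing step function $g$ from left to right, starting with $t_0 = 0$ and $g(0) = 0$. Once $g$ is defined on the real interval $[0,t_j]$, put
\begin{equation}
\label{rec:eq}
F_j(m) = g(\fl{t_j}{m}), \qquad n_j = \max(g(t_j), M(F_j)), \qquad t_{j+1} = t_j + 2^{-n_j},
\end{equation}
and let $g$ take the value $n_j$ on $(t_j, t_{j+1}]$. Thus $n_j = \max_{i \leq j} M(F_i)$. Our bound will be
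\[
M' = g\left(\frac{2}{\lambda - \lambda'}\right).
\]
The first lemma shows that $g$ is defined on all of $[0,\infty)$.

\begin{lemma}
\label{diverge:lemma}
$\sum_j 2^{-n_j} = \infty$; that is, $t_j \to \infty$.
\end{lemma}

\begin{proof}
Suppose the increasing sequence $(t_j)$ is bounded. Then for each $m$ the sequence $\fl{t_j}{m}$ is eventually constant, so the functions $F_j$ increase pointwise to some $F : \NN \to \NN$. Whether $M$ is monotone or continuous, $M(F_j) \leq M(F)$ for all large $j$. Hence $(n_j)$ is bounded, and so $t_j = \sum_{i < j} 2^{-n_i} \to \infty$, a contradiction.
\end{proof}

By a \emph{dyadic interval} we mean one of the form $[r2^{-m}, (r+1)2^{-m})$ with $r, m \in \NN$. Since $(n_j)$ is nondecreasing, $t_j$ is a multiple of $2^{-n_j}$. So the intervals $I_j = [t_j, t_{j+1})$, which partition $[0,\infty)$, are dyadic.

\begin{lemma}
\label{count:lemma}
For any sequence of sets $(A_n)$ and any point $x$,
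\[
\sum_{j \,:\, x \in A_{n_j} \setminus B(F_j)} 2^{-n_j} \leq 2.
\]
\end{lemma}

\begin{proof}
Say that $j$ \emph{fails at $m$} if $m \leq n_j$ and $x \in A_{n_j} \setminus A[m,F_j(m)]$. As $M(F_j) \leq n_j$, every $j$ in the sum fails at some $m$.

Suppose that $i < j$ both fail at $m$. Then $m \leq n_i$ and $x \in A_{n_i}$, while $x \notin A[m,F_j(m)]$. Hence
\[
n_i > F_j(m) = g(\fl{t_j}{m}).
\]
Since $g \geq n_i$ to the right of $t_i$, this forces $\fl{t_j}{m} \leq t_i < t_j$, and so $\fl{t_i}{m} = \fl{t_j}{m}$. Thus a single dyadic interval of length $2^{-m}$ contains $t_j$ for every $j$ that fails at $m$. It also contains the corresponding intervals $I_j$, because these are dyadic of length $2^{-n_j} \leq 2^{-m}$. So the indices that fail at $m$ contribute at most $2^{-m}$ to the sum, and $\sum_m 2^{-m} = 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $\delta = \lambda - \lambda'$. By Lemma~\ref{diverge:lemma} there is a least $J$ with $t_J \geq 2/\delta$. Integrating the inequality of Lemma~\ref{count:lemma} gives
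\[
\sum_{j < J} 2^{-n_j} \, \mu(A_{n_j} \setminus B(F_j)) \leq 2.
\]
The weights add up to $t_J \geq 2/\delta$, so $\mu(A_{n_j} \setminus B(F_j)) \leq \delta$ for some $j < J$. For this $j$ we have $\mu(A_{n_j}) < \lambda' + \delta = \lambda$ and $n_j \leq n_{J-1} = g(2/\delta) = M'$.
\end{proof}

The rest of this section concerns the evaluation of the bound. If $M$ is continuous or monotone, one computes $M'$, for rational $\delta$, by running (\ref{rec:eq}) until $t_j \geq 2/\delta$. Each step evaluates $M$ once, at an explicitly given, eventually constant function. Nothing else about $M$ has to be known. For other functionals the passage to $M^*$ is in general noneffective, as is the corresponding step in \cite{adr}.

For comparison with \cite{adr}, we now express the same computation as a recursion on a tree. Let $M$ be continuous. A finite sequence $\sigma$ of natural numbers is \emph{unsecured} if $M$ is not constant on the functions extending $\sigma$. The unsecured sequences form a tree, which by continuity is well-founded, meaning that it has no infinite branch. Let $T$ be this tree, or any well-founded tree containing it. For $\sigma = (\sigma_0, \ldots, \sigma_m)$, write $\sigma \concat a$ for $\sigma$ with $a$ appended, let $\bar\sigma$ be the function that extends $\sigma$ by repeating $\sigma_m$ forever, and put $v(\sigma) = \max(\sigma_m, M(\bar\sigma))$. Define, by recursion along $T$,
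\[
H(\sigma) =
\begin{cases}
v(\sigma) & \text{if $\sigma \notin T$ or $v(\sigma) \leq m$,} \\
H(\sigma \concat H(\sigma \concat \sigma_m)) & \text{otherwise,}
\end{cases}
\]
and let $h(a)$ be the value of $H$ at the one-term sequence $(a)$.

\begin{proposition}
\label{tree:prop}
For every $k \in \NN$, $g(k)$ is equal to the iterate $h^k(0)$. In particular, for continuous $M$, Theorem~\ref{main:thm} holds with the bound $h^{\lceil 2/(\lambda - \lambda') \rceil}(0)$.
\end{proposition}

\begin{proof}
We show by induction along $T$ that if $t_j$ is a multiple of $2^{-m}$ and $\sigma = (F_j(0), \ldots, F_j(m))$, then
\[
H(\sigma) = g(t_j + 2^{-m}).
\]
This suffices: each $k \in \NN$ is one of the $t_j$, so the case $m = 0$ gives $h(g(k)) = g(k+1)$.

We have $F_j(l) = g(t_j)$ for $l \geq m$, so $\bar\sigma = F_j$ and $v(\sigma) = n_j$. Let $I = [t_j, t_j + 2^{-m})$, and note that $g(t_j + 2^{-m}) = n_i$ for the last $i$ with $t_i \in I$. If $n_j \leq m$, this $i$ is $j$. If $\sigma \notin T$, then for every $t_i \in I$ the function $F_i$ extends $\sigma$, so that $M(F_i) = M(F_j)$ and hence $n_i = n_j$. The claim follows in both cases.

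Otherwise $n_j > m$, so $I_j, I_{j+1}, \ldots$ are dyadic intervals of length at most $2^{-m-1}$, and the midpoint of $I$ is some $t_i$. The first $m+2$ values of $F_j$ and of $F_i$ are $\sigma \concat \sigma_m$ and $\sigma \concat g(t_i)$, respectively. The inductive hypothesis gives $H(\sigma \concat \sigma_m) = g(t_i)$ and $H(\sigma \concat g(t_i)) = g(t_j + 2^{-m})$, which together prove the claim.
\end{proof}

This is an instance of the recursion scheme whose complexity is discussed in \cite[Section 2]{adr}. The instance used there makes $\lceil 2^{l+1}/(\lambda - \lambda') \rceil$ nested calls at a node of length $l$. The recursion for $H$ makes at most two, and does not involve $\lambda$ or $\lambda'$.

\section{The convergence theorems}
\label{convergence:section}

We begin with the metastable form of Egorov's theorem \cite[Theorem 3.1]{adr}.

\begin{theorem}
\label{egorov:thm}
Given $\varepsilon > 0$, $\lambda > \lambda' > 0$, and any functional $M_1$, there is a functional $M_2$ such that the following holds for all sequences $(f_n)$ of measurable functions on all probability spaces. If $M_1$ is a $\lambda'$-uniform bound on the $\varepsilon$-metastable pointwise convergence of $(f_n)$, then each $F$ admits an $m \leq M_2(F)$ with $\mu(E[m,F(m)]) < \lambda$.
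\end{theorem}

\begin{proof}
Given $F$, put $F^+(a) = \max_{n \leq a} F(n)$ and $M(G) = M_1(F^+ \circ G)$. Define $M_2(F)$ to be the number $M'$ that Theorem~\ref{main:thm} associates with $M$ and $\lambda - \lambda'$.

Now let $A_n = E[n,F(n)]$. If $n \in [m,G(m)]$, then $[n,F(n)] \subseteq [m, F^+(G(m))]$. So for every $G$,
\[
B(G) \subseteq \bigcap_{m \leq M_1(F^+ \circ G)} E[m, (F^+ \circ G)(m)],
\]
and the set on the right has measure less than $\lambda'$ by assumption. Theorem~\ref{main:thm} provides an $m \leq M_2(F)$ with $\mu(A_m) < \lambda$.
\end{proof}

If $M_1$ is continuous or monotone, then so is $M$, and (\ref{rec:eq}) computes $M_2(F)$ from $M_1$ and $F$. In the continuous case one can also use Proposition~\ref{tree:prop}, with $T$ the tree of those $\sigma$ for which $F^+ \circ \sigma$ is unsecured for $M_1$.

The same $M_2$ gives the dominated convergence theorem and its $L^p$ form \cite[Theorems 3.2 and 3.3]{adr}.

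\begin{theorem}
\label{dct:thm}
Under the hypotheses of Theorem~\ref{egorov:thm}, suppose that the $f_n$ take values in $[0,1]$. Then each $F$ admits an $m \leq M_2(F)$ such that, for all $n, n' \in [m,F(m)]$ and all real $p \geq 1$,
\[
\left| \int f_n - \int f_{n'} \right| < \varepsilon + \lambda
\qquad \text{and} \qquad
\| f_n - f_{n'} \|_p < (\varepsilon^p + \lambda)^{1/p}.
\]
In particular, $M_2$ bounds the $(\varepsilon + \lambda)$-metastable convergence of $(\int f_n)$.
\end{theorem}

\begin{proof}
Take $m$ as in Theorem~\ref{egorov:thm}, and let $n, n' \in [m,F(m)]$. The function $|f_n - f_{n'}|$ is at most $1$ on $E[m,F(m)]$ and less than $\varepsilon$ elsewhere. Therefore
\[
\int |f_n - f_{n'}|^p \leq \varepsilon^p + \mu(E[m,F(m)]) < \varepsilon^p + \lambda.
\]
This is the second inequality, and the case $p = 1$ implies the first.
\end{proof}

\section{Final comments}

The series in Lemma~\ref{diverge:lemma} can diverge extremely slowly, and we do not claim that our bound is sharp. Consider the two examples discussed in \cite[Section 2]{adr}, with $c \geq 1$ and $\delta = \lambda - \lambda'$. For $M(F) = F(0) + c$ the recurrence gives $g(k) = ck$ and $M' = c \lceil 2/\delta \rceil$, the same value as the algorithm of \cite{adr}. For $M(F) = F(F(0)) + c$ it gives $g(k+1) = g(k) + c \, 2^{g(k)}$, so both methods produce a tower of exponentials.

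Avigad, Dean, and Rute leave open whether the second example requires such growth. It does not. Let $k = \lceil 1/\delta \rceil$. The sets $A_a \setminus A[a+c, kc]$ for $a = 0, c, \ldots, (k-1)c$ are disjoint, so one of them has measure at most $\delta$. For that $a$, put $F(m) = a$ if $m \leq a$ and $F(m) = kc$ otherwise. Then $M(F) = a + c$ and $A_a \cap A[a+c, kc] \subseteq B(F)$, whence $\mu(A_a) < \lambda$. So $c(\lceil 1/\delta \rceil - 1)$ is a valid bound for this functional.

The times at which (\ref{rec:eq}) revises $F(m)$ are fixed in advance, whether or not $M$ ever consults that value. It is natural to ask how close to the optimal bound one can come by adapting these times to $M$.

\end{document}
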